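\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ku}{\mathcal Ku}

\begin{document}

\title[General tensor products on K3 surfaces]{General tensor products on K3 surfaces, Kuznetsov components and adapted stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

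\begin{abstract}
We compute the Ext groups between two general stable objects on a projective K3 surface, or in the Kuznetsov component of a cubic or Gushel--Mukai fourfold. We assume that one of the two Mukai vectors has positive square and is not the vector of a Hilbert scheme of points. The dimensions are read off from a single Harder--Narasimhan filtration. As an application, we extend Hirschowitz's vanishing theorem from curves to Kuznetsov components of very general fourfolds, and to an explicit range of vector bundles on K3 surfaces of Picard rank one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cohomology of a general tensor product}
By a theorem of Hirschowitz, the tensor product of two general stable bundles on a curve has at most one nonzero cohomology group; see \cite{RT99}. The corresponding problem on a surface is to compute $\ext^j(E,F)$ when $E$ and $F$ are general points of two moduli spaces of stable sheaves. It contains the weak Brill--Noether problem, where one sheaf is trivial. It also contains the question of whether a theta locus is a divisor, which is the starting point of strange duality. We refer to \cite{CHN24} for a survey.

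On $\mathbb P^2$, the problem was solved by Coskun--Huizenga--Kopper \cite{CHK21}. On K3 surfaces, the direct analogue of Hirschowitz's theorem is false, already when one sheaf is trivial \cite{CNY23}. So one has to find a formula which accounts for the exceptions.

In this article, a \emph{K3 category} $\cD$ is either $\mathrm D^b(S)$ for a projective K3 surface $S$, or the Kuznetsov component $\Ku(X)$ of a smooth cubic or Gushel--Mukai (GM) fourfold. Its numerical Grothendieck group $N$, with the Mukai pairing $(a,b)=-\chi(a,b)$, is an even lattice with two positive directions. Stability conditions are taken in the distinguished component $\Stab^\dagger(\cD)$.

\subsection{Main Results}
Let $v\in N$ with $v^2>0$. We say that $v$ is of \emph{Hilbert type} if $(v,\delta)=1$ for some $\delta\in N$ with $\delta^2=0$. For primitive $v$, this means that the moduli space is birational to a Hilbert scheme of points on a K3 surface \cite{Add16}. A class whose pairings with $N$ have a common factor is never of Hilbert type.

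A stability condition $\sigma=(Z,\cP)$ is \emph{adapted} to $v$ if $Z(v)$ is real and $\Re Z$ is a positive multiple of $(v,-)$. Every stable object of class $v$ is stable for some adapted stability condition (Lemma~\ref{exists}). A family of objects is \emph{complete} if its Kodaira--Spencer map is generically surjective. Examples are the universal families on components of moduli spaces of stable sheaves or complexes, and single objects $F$ with $\Ext^1(F,F)=0$.

\begin{theorem}\label{main}
Let $\cD$ be a K3 category, and let $v$ be a class with $v^2>0$ which is not of Hilbert type. Let $\sigma$ be adapted to $v$, and let $M$ be a component of the moduli space of $\sigma$-stable objects of class $v$ and phase $0$. Consider a general pair $(E,F)$, with $E\in M$ and $F$ in any complete family. If $F_1,\dots,F_k$ are the Harder--Narasimhan factors of $F$ with respect to $\sigma$, then for every $j$
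\[
\ext^j(E,F)=\sum_{i\,:\ |\phi(F_i)+j-1|<1/2}|\chi(E,F_i)|.
\]
\end{theorem}

There is no restriction on the Picard rank or on the class of $F$, and $v$ need not be primitive. By Serre duality, the roles of $E$ and $F$ can be exchanged. When $\chi(E,F)=0$, the theorem says that the theta locus is a proper subset exactly when all $\chi(E,F_i)$ vanish.

\begin{remark}
The hypothesis on $v$ cannot be dropped. For a general subscheme $\xi\subset S$ of length at least $3$, both $I_\xi$ and $\mathcal O_S$ are stable for suitable adapted stability conditions near the Hilbert--Chow wall. But $\Hom(I_\xi,\mathcal O_S)$ and $\Ext^1(I_\xi,\mathcal O_S)$ are both nonzero.
\end{remark}

For vector bundles, Theorem~\ref{main} takes the following form.

\begin{theorem}\label{bundles}
Let $(S,H)$ be a polarized K3 surface. Let $E$ be general in a component of the moduli space of $\mu_H$-stable bundles of rank $r$ and Mukai vector $v$. Assume that $v^2>2r^2$ and that $v$ is not of Hilbert type.
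\begin{enumerate}
\item Let $\mathcal A$ be the tilt of $\mathrm{Coh}(S)$ at the slope $\mu_H(E)$. If $F$ is a general stable sheaf with $\mu_H(F)>\mu_H(E)$, then
\[
h^0(E^\vee\otimes F)=\max\{\chi(E,F')\ :\ F'\subset F \text{ in }\mathcal A\}.
\]
\item Assume $\Pic(S)=\mathbb ZH$. Let $F$ be a general $\mu_H$-stable bundle of rank $r'$ and Mukai vector $w$, with $w^2>0$ and
\[
\frac{2r^2}{v^2}+\frac{2r'^2}{w^2}<1 .
\]
Then $E^\vee\otimes F$ has at most one nonzero cohomology group.
\end{enumerate}
\end{theorem}

The next result needs no assumption about Hilbert type.

\begin{theorem}\label{plane}
Let $\sigma$ be a stability condition on a K3 category, and let $v,w$ be nonzero classes orthogonal to $\ker Z$. For general $\sigma$-stable objects $E$ and $F$ of classes $v$ and $w$, at most one group $\Ext^j(E,F)$ is nonzero. In particular, this holds
\begin{enumerate}
\item for all classes and all $\sigma$, if $\cD=\Ku(X)$ for a very general cubic or GM fourfold $X$;
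\item for every smooth cubic fourfold, if $v,w$ lie in the canonical lattice $A_2$ and $\sigma$ is one of the stability conditions of \cite{BLMS23}.
\end{enumerate}
\end{theorem}

The proofs compare two ways of computing the rank of Mukai's two-form. Suppose that a general pair admits a nonzero map $E\to F$. On the family of cones, the form has rank $\ext^1(E,E)+\ext^1(F,F)$. This rank must be carried by the stable factors of the cone. When $(v,w)\ge0$ and both classes are orthogonal to $\ker Z$, a lattice inequality shows that the factors are too small. For Theorem~\ref{main}, we move $\sigma$ towards such a position, keeping it adapted to $v$. The object $F$ may break along the way, but Mukai's lemma shows that its pieces are again general.

\subsection{Related work}
\subsubsection{Weak Brill--Noether theory on K3 surfaces}
Coskun--Nuer--Yoshioka \cite{CNY23} study the cohomology of one general stable sheaf, mainly in Picard rank one, by resolving it along totally semistable walls. Liu \cite{Liu22} treats spherical bundles. Both works concern the case where one of the two objects is $\mathcal O_S$. For orthogonal pairs, theta divisors are studied in the work on strange duality of Marian--Oprea \cite{MO13}. We know of no earlier formula for two general objects of arbitrary classes.

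\subsubsection{Wall-crossing and general representations}
Lemma~\ref{wall} is one direction of the classification of totally semistable walls by Bayer--Macr\`i \cite{BM14b}; we include a proof valid in our setting. Bounding stable factors by Mukai's lemma is the method of \cite{BB17}. The shape of Theorem~\ref{bundles}(1) is that of the formulas of Schofield \cite{Sch92} and Crawley-Boevey \cite{CB96} for general representations of quivers.

\subsection{Further questions}
Theorem~\ref{main} does not apply when each of the two classes is spherical, isotropic or of Hilbert type. For such pairs we prove only Theorem~\ref{plane}. A complete answer would include the Ext groups between two arbitrary stable spherical objects, on which the two-form gives no information.

\subsection{Organization of the paper}
Section~\ref{sec:stab} attaches a heart to an adapted stability condition. Section~\ref{sec:fam} studies the stable factors of complete families. Section~\ref{sec:plane} proves the lattice inequality and Theorem~\ref{plane}. Theorems~\ref{main} and~\ref{bundles} are proved in Sections~\ref{sec:main} and~\ref{sec:bundles}.

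\subsection{Notation and conventions}
\begin{itemize}
\item The ground field is $\mathbb C$, and $\hom$, $\ext^j$ denote dimensions.
\item A \emph{root} is a class of square $-2$. A stable object of class $c$ has $\ext^1=c^2+2$, so $c^2\ge-2$.
\item The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors, listed with multiplicity.
\item A \emph{general pair} is a general point of the product of two irreducible parameter spaces.
\end{itemize}

\section{Stability conditions on K3 categories}\label{sec:stab}

The Serre functor of $\cD$ is $[2]$. We use the following facts about $\Stab^\dagger(\cD)$. They are proved in \cite{Bri08,Tod08,BM14a} for K3 surfaces, in \cite{BLMS23,BLMNPS21} for cubic fourfolds, and in \cite{PPZ22} for GM fourfolds.
\begin{enumerate}
\item[(S1)] Write $Z=(\eta,-)$. The map $\sigma\mapsto\eta$ is a covering of a connected component of the set of $\eta\in N_{\mathbb C}$ whose real and imaginary parts span a positive definite plane orthogonal to no root. In particular, $\ker Z\subset N_{\mathbb R}$ is negative definite.
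\item[(S2)] Semistable objects of given class and phase form a stack of finite type. Stability and semistability are open in families. Stable objects of class $c$ have a smooth moduli space of dimension $c^2+2$.
\item[(S3)] Each class has a locally finite wall and chamber decomposition. For a fixed object, stability is open in $\sigma$ and semistability is closed.
\item[(S4)] For every $\sigma$, each root is the class of a semistable object.
\end{enumerate}

\begin{lemma}\label{exists}
Let $E$ be a stable object of class $v$ with $v^2>0$. Then $E$ is stable of phase $0$ for some stability condition adapted to $v$.
\end{lemma}

\begin{proof}
Acting by $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$, we may assume that $E$ has phase $0$ and that $\eta=u+i\ell$ with $\ell$ orthogonal to $u$ and $v$. After a small deformation, we may also assume that every class of $N$ orthogonal to $\ell$ is proportional to $v$. As $(u,v)>0$, the vectors $u$ and $v$ lie in the same half of the positive cone of the Lorentzian space $\ell^\perp$. By (S1), the path $(1-t)u+tv+i\ell$, $0\le t\le1$, lifts to $\Stab^\dagger(\cD)$.

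Suppose that $E$ first becomes strictly semistable at time $t$. Its stable factors then have classes proportional to $v$. They are stable of equal phase slightly before $t$, which is a contradiction.
\end{proof}

Now let $\sigma$ be adapted to $v$. After rescaling the real part of $Z$, we have
\[
Z(c)=(v,c)+i(\ell,c),\qquad \ell\in v^\perp_{\mathbb R},\quad \ell^2>0 .
\]
The root hyperplanes of $v^\perp$ are locally finite in the positive cone of $v^\perp_{\mathbb R}$. Let $W$ be the chamber containing $\ell$. It is an open convex cone. By (S1), $\sigma$ extends uniquely to a continuous family $\sigma_\ell=(Z_\ell,\cP_\ell)$, $\ell\in W$, with central charges given by the same formula. We put $\deg c=(v,c)$. Since $\ker Z_\ell$ is negative definite,
\begin{equation}\label{norm}
c^2\le \frac{(\deg c)^2}{v^2}+\frac{(\ell,c)^2}{\ell^2}\qquad\text{for all }c\in N .
\end{equation}

\begin{lemma}\label{heart}
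The heart $\cB=\cP_\ell((-\tfrac12,\tfrac12])$ does not depend on $\ell\in W$.
\end{lemma}

\begin{proof}
It suffices to show that a $\sigma_\ell$-semistable object $G$ of phase in $(-\frac12,\frac12]$ lies in $\cP_{\ell'}((-\frac12,\frac12])$ for $\ell'$ near $\ell$. Indeed, the truncations of any fixed object are then locally constant on $W$.

If the phase is less than $\frac12$, this follows from continuity. If it equals $\frac12$, the Harder--Narasimhan factors of $G$ for $\sigma_{\ell'}$ have bounded mass and phases close to $\frac12$. Their degrees are integers of absolute value less than $1$. Hence their phases are exactly $\frac12$.
\end{proof}

The degree is nonnegative on $\cB$. An object of $\cB$ of degree zero is semistable of phase $\frac12$ for every $\sigma_\ell$, and it is stable exactly when it is simple in $\cB$. We call an object of $\cB$ \emph{torsion-free} if it has no nonzero subobject of degree zero. For any $\ell\in W$, this is equivalent to all its stable factors having positive degree.

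\section{Complete families and their stable factors}\label{sec:fam}

A family $\cG$ of objects of $\cD$ over a smooth irreducible variety $T$ is a perfect complex on $S\times T$, or on $X\times T$, with fibres $G_t\in\cD$. To \emph{shrink} $T$ is to replace it by an irreducible variety \'etale over it.

Fix $\sigma$, and choose for each $t$ a filtration of $G_t$ by its stable factors. There are countably many numerical types of such filtrations, and each is parametrized by a stack of finite type, by (S2). So after shrinking, the filtrations are induced by a filtration of $\cG$; compare \cite{BLMNPS21}. We shrink without further mention, and often denote a family by its general member.

\subsection{The two-form}
Composition and the Serre trace define a nondegenerate alternating form on $\Ext^1(G,G)$, going back to Mukai \cite{Muk84}; see \cite{KM09} for cubic fourfolds. Let $\omega_G$ be its pullback to $T$ by the Kodaira--Spencer map. Its generic rank satisfies $\rk\omega_G\le\ext^1(G,G)$, with equality exactly when the family is complete. For a triangle of families $A\to G\to B$, we have
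\begin{equation}\label{add}
\omega_G=\omega_A+\omega_B .
\end{equation}
Indeed, in a dg enhancement the Kodaira--Spencer cocycles of $G$ are triangular, with those of $A$ and $B$ on the diagonal. The Serre trace factors through Hochschild homology, so the trace of a triangular endomorphism is the sum of the diagonal traces. In particular, if the stable factors of $G$ have classes $c_i$, then
\begin{equation}\label{rank}
\rk\omega_G\le\sum_i(c_i^2+2).
\end{equation}

We also need Mukai's lemma \cite{BB17}; for Kuznetsov components, see \cite[Appendix A]{BLMS23} and \cite[Section 4]{GLZ22}. It states that a triangle $A\to G\to B$ with $\Hom(A,B)=0$ satisfies
\begin{equation}\label{mukai}
\ext^1(A,A)+\ext^1(B,B)\le\ext^1(G,G).
\end{equation}

\begin{proposition}\label{complete}
Let $G$ be a complete family.
\begin{enumerate}
\item If $A\to G\to B$ is a triangle of families with $\Hom(A_t,B_t)=0$, then $A$ and $B$ are complete.
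\item For any $\sigma$, every stable factor of $G$ is complete.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{add} and \eqref{mukai},
\[
\ext^1(G,G)=\rk\omega_G\le\rk\omega_A+\rk\omega_B\le\ext^1(A,A)+\ext^1(B,B)\le\ext^1(G,G).
\]
So equality holds throughout, which proves (1).

For (2), part (1) reduces us to the case where $G$ is semistable. Let $C$ be a stable subobject of $G$ of the same phase. Let $A\subset G$ be the largest subobject of this phase all of whose stable factors are isomorphic to $C$. Then $\Hom(A,G/A)=0$. By (1) and induction on the length, we may assume $G=A$, with $k$ factors of class $c$.

If $c^2=-2$, there is nothing to prove. Otherwise $\omega_G=k\omega_C$, and so
\[
\rk\omega_C=\ext^1(G,G)=k^2c^2+2\hom(G,G)\ge c^2+2 .
\]
Hence $C$ is complete.
\end{proof}

A complete family of stable objects dominates a component of the corresponding moduli space. Thus the stable factors of a general object are again general.

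\subsection{Stability along a chamber}
The following elementary lemma will be used several times.

\begin{lemma}\label{integers}
Let $n>0$. Let $q_i\ge-2$ be even integers and $d_i\ge0$ real numbers, with $\sum d_i\le n$ and $q_i\le d_i^2/n$. Assume that $d_i\ge2$ whenever $q_i=0$. If $\sum(q_i+2)\ge n+2$, then $q_i=d_i=n$ for some $i$.
\end{lemma}

\begin{proof}
If $q_i\le0$, then $q_i+2\le d_i$. If $q_i>0$ and $d_i\le n/2$, then $q_i+2\le2q_i\le d_i$. At most one index has $d_i>n/2$. So there is such an index, and it satisfies $d_i\le q_i\le d_i^2/n$. The claim follows.
\end{proof}

\begin{lemma}\label{wall}
Suppose that the general member $G$ of a complete family is semistable but not stable, of class $w$ with $w^2>0$. Then $G$ has a stable factor whose class $c$ satisfies either $c^2=-2$ and $(c,w)<0$, or $c^2=0$ and $(c,w)=1$.
\end{lemma}

\begin{proof}
The classes $c_i$ of the stable factors lie in the Lorentzian space $Z^{-1}(\mathbb RZ(w))$, on the same side of $\ker Z$ as $w$. So $c_i^2\le(c_i,w)^2/w^2$, and $(c_i,w)>0$ whenever $c_i^2\ge0$. By \eqref{rank},
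\[
\sum(c_i^2+2)\ge\ext^1(G,G)\ge w^2+2 .
\]
If the assertion fails, Lemma~\ref{integers} applies with $n=w^2$ and $d_i=(c_i,w)$. It gives $c_i^2=(c_i,w)=w^2$ for some $i$. Then $c_i=w$, and $G$ is stable.
\end{proof}

\begin{proposition}\label{Estable}
In the setting of Theorem~\ref{main}, for every $\ell\in W$ the general $E\in M$ is $\sigma_\ell$-stable.
\end{proposition}

\begin{proof}
Join the given point of $W$ to $\ell$ by a segment. By (S3), it is enough to show that a general $E$ which is semistable at a point of this segment is stable there. Its stable factors have phase $0$, hence positive degree. As $v$ is not of Hilbert type, both alternatives of Lemma~\ref{wall} are excluded.
\end{proof}

\section{Pairs in the plane of the central charge}\label{sec:plane}

In this section, $v,w\in N$ span a positive definite plane and $m=(v,w)\ge0$. We write every class as
\[
c=-xv+yw+p,\qquad p\in\langle v,w\rangle^\perp ,
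\]
and recall that $\langle v,w\rangle^\perp$ is negative definite.

\subsection{A lattice inequality}
\begin{lemma}\label{lattice}
Let $c_1,\dots,c_k\in N$ satisfy $c_i^2\ge-2$, $x_i\ge0$, $y_i\ge0$ and $\sum c_i=w-v$. Assume that no nonempty partial sum is zero, and that
\[
\sum(c_i^2+2)\ge v^2+w^2+4 .
\]
Then there is a set $J$ of indices with $\sum_Jc_i=-v$ and $\sum_J(c_i^2+2)=v^2+2$.
\end{lemma}

\begin{proof}
If $(c_i,c_j)\ge1$ for some $i\ne j$, we replace $c_i,c_j$ by their sum. This preserves the hypotheses, since it does not decrease $\sum(c_i^2+2)$. It therefore suffices to prove the following statement: \emph{if $(c_i,c_j)\le0$ for all $i\neq j$, then $\sum(c_i^2+2)\le v^2+w^2+4$, and equality forces one of the classes to be $-v$.}

We have $\sum x_i=\sum y_i=1$. For a class $c$ in the list, put
\[
L(c)=xv^2+yw^2,\qquad g(c)=L(c)-c^2=v^2x(1-x)+w^2y(1-y)+2mxy-p^2\ge0 .
\]
Since $\sum L(c_i)=v^2+w^2$, we must bound $\sum(2-g(c_i))$ by $4$. Roots have $g\ge2$. If $c^2>0$ and $x,y\le\frac12$, then $c^2\le L(c)/2$, so $g\ge c^2\ge2$.

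Suppose $c^2=0$, and put
\[
\alpha=-(c,v)=xv^2-ym,\qquad \beta=(c,w)=yw^2-xm .
\]
Then $\alpha+\beta=(c,w-v)\le0$ and $x\alpha+y\beta=-p^2>0$. So exactly one of $\alpha,\beta$ is positive, and it is at most $L(c)=g(c)$. Call $c$ \emph{small} if $c^2=0$ and $L(c)<2$. A small class has $\alpha=1$ or $\beta=1$.

\smallskip
\emph{Case 1: there is no small class.} Then $g(c)<2$ only if $x>\frac12$ or $y>\frac12$, and each possibility occurs at most once. This gives the bound. In case of equality, there are two classes with $g=0$, one with $x=1$ and the other with $y=1$. The first has $y=0$ and $p=0$, so it equals $-v$.

\smallskip
\emph{Case 2: there is a small class.} We show that the inequality is strict. Let $\delta$ be a small class with $L(\delta)$ minimal. Replacing $(v,w)$ by $(-w,-v)$ if necessary, we may assume that $\delta$ has $\alpha=1$ and $\beta=-\rho\le-1$. From $y_\delta(v^2w^2-m^2)=m-\rho v^2$, we get
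\[
m\ge\rho v^2,\qquad w^2>\rho^2v^2,\qquad w^2>m .
\]
By symmetry, a small class with $\beta=1$ would give $m\ge w^2$. So all small classes have $\alpha=1$. Put
\[
\theta=2-L(\delta)=1-y_\delta(m+w^2)\in(0,1],\qquad A=\theta v^2,
\]
\[
L'(c)=L(c)+A(x-y),\qquad g'(c)=L'(c)-c^2 .
\]
Then $\sum g'(c_i)=\sum g(c_i)$, and we prove $\sum(2-g'(c_i))<4$.

Roots have $g'\ge2$, since $L'\ge0$. If $c^2=0$, then $\alpha+\beta\le0$ reads $y(w^2-m)\le x(m-v^2)$. As $w^2-m>m-v^2\ge0$, this gives $y\le x$, and so $g'\ge L(c)$. If moreover $c$ is small, then $v^2(x-y)\ge\alpha=1$, whence $g'\ge L(c)+\theta\ge2$. So only classes of positive square remain to be considered.

The numbers $r(c_i)=-(c_i,\delta)$ are nonnegative integers with sum $\rho-1$. We have
\[
-Ap_\delta^2=\theta v^2(x_\delta-\rho y_\delta)\le\theta(1+y_\delta m)\le1,\qquad (p,p_\delta)=-(r+x-\rho y).
\]
By the Cauchy--Schwarz inequality, $-p^2\ge A(r+x-\rho y)^2$. Put $a=v^2-A\ge0$ and $b=w^2-\rho^2A\ge0$. Using $m\ge\rho A$, we obtain
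\begin{align*}
c^2&\le ax^2+by^2+A(2\rho ry-r^2),\\
L'(c)&=ax+by+2Ax+A(\rho^2-1)y .
\end{align*}
Consequently,
\begin{equation}\label{g1}
g'(c)\ge2Ax+A\bigl(y((\rho-r)^2-1)+(1-y)r^2\bigr),
\end{equation}
where all terms are nonnegative because $r\le\rho-1$. If $x,y\le\frac12$, we also get
\begin{equation}\label{g2}
g'(c)-c^2\ge A\bigl(y((\rho-2r)^2-1)+2r^2(1-2y)\bigr).
\end{equation}
The right side of \eqref{g2} is nonnegative unless $\rho=2r$ and $y>\frac25$. In that case it is at least $-A/2$, while \eqref{g1} gives $g'\ge A/2$. Hence $g'(c)<2$ is possible only in three situations:
\begin{itemize}
\item $y>\frac12$, where $2-g'\le2$;
\item $x>\frac12$ and $y\le\frac12$, where $2-g'\le2-A$;
\item $x\le\frac12$ and $\frac25<y\le\frac12$, where $2-g'\le\min(1,A/2)$.
\end{itemize}
The first two occur at most once each, and at most two classes have $y>\frac25$. Therefore
\[
\sum(2-g'(c_i))\le2+\max(0,2-A)+\min(1,A/2)<4 .\qedhere
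\]
\end{proof}

\subsection{Vanishing of homomorphisms}
Let $\bar w=w-(m/v^2)v$ be the projection of $w$ to $v^\perp$.

\begin{proposition}\label{acute}
Let $(E,G)$ be a general pair of $\sigma$-stable objects of classes $v$ and $w$, with $\phi(E)<\phi(G)<\phi(E)+1$. Then $\Hom(E,G)=0$ in each of the following cases:
\begin{enumerate}
\item $\ker Z=\langle v,w\rangle^\perp$;
\item $v$ is not of Hilbert type, and $Z=(v,-)+i(\ell,-)$ with $\ell\in v_{\mathbb R}^\perp$ sufficiently close to $\bar w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not, and normalize $\phi(E)=0$. The triples $(E,G,f)$ with $0\ne f\in\Hom(E,G)$ are parametrized by a variety which is smooth over the product of the two moduli spaces. Let $C$ be the cone of $f$. By \eqref{add}, the form $\omega_C=\omega_G-\omega_E$ has rank $v^2+w^2+4$. By \eqref{rank}, the classes $c_i$ of the stable factors of $C$ satisfy
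\[
\sum(c_i^2+2)\ge v^2+w^2+4 .
\]
Their phases lie in $[\phi(G),1]$. So no partial sum vanishes, and
\[
Z(c_i)=-x_i'Z(v)+y_i'Z(w)\qquad\text{with }x_i',y_i'\in[0,1].
\]

In case (1), we have $(x_i',y_i')=(x_i,y_i)$. In case (2), the conditions $c^2\ge-2$ and $x',y'\in[0,1]$ leave only finitely many classes $c$, uniformly for $\ell$ near $\bar w$. For each of them, $(x',y')\to(x,y)$ as $\ell\to\bar w$. Thus $x_i,y_i\ge0$ in both cases, and Lemma~\ref{lattice} provides a set $J$. For $i\in J$, we have $y_i=0$.

We claim that $C$ has a stable factor of phase $1$. In case (1), any $i\in J$ gives one. In case (2), apply Lemma~\ref{integers} to the classes indexed by $J$, with $n=v^2$ and $d_i=-(c_i,v)=x_iv^2$. An isotropic class among them has $d_i>0$, hence $d_i\ge2$. We find that $c_i=-v$ for some $i$, which proves the claim.

So there is a nonzero map $C'\to C$ with $C'$ stable of phase $1$. Since $\Hom(C',G)=0$, the composition $C'\to C\to E[1]$ is nonzero, and hence an isomorphism. The triangle $G\to C\to E[1]$ then splits. This contradicts $f\ne0$.
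\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
The classes $v,w$ lie in the positive definite plane $(\ker Z)^\perp$. After a shift, we may assume $0\le\phi(F)-\phi(E)<1$. As $E\not\cong F$, only $\Hom(E,F)$ and $\Ext^1(E,F)$ can be nonzero, and the first vanishes if the phases are equal.

Assume that the phases differ. If $(v,w)\ge0$, then $\Hom(E,F)=0$ by Proposition~\ref{acute}(1). If $(v,w)<0$, we apply the same proposition to $(F,E[1])$ and get $\Ext^1(E,F)=\Hom(F,E[1])^\vee=0$.

In case (1) of the theorem, $N$ has rank two and $\ker Z=0$. In case (2), $\ker Z$ is orthogonal to $A_2$ by \cite[Section 9]{BLMS23}.
\end{proof}

\section{Ext groups of general objects}\label{sec:main}

In this section, we keep the setting of Theorem~\ref{main} and the notation $W$, $\cB$ of Section~\ref{sec:stab}. The theorem will follow from the case of a stable object of $\cB$.

\begin{proposition}\label{key}
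Let $\ell\in W$, and let $M'$ be a component of the moduli space of $\sigma_\ell$-stable objects of $\cB$. For a general pair $(E,G)\in M\times M'$, we have $\Hom(E,G)=\Hom(G,E)=0$.
\end{proposition}

\begin{proof}
We prove that $\Hom(E,G)=0$. Call $(\ell,M')$ a \emph{counterexample} if this fails. Choose a counterexample whose class $w$ has minimal degree $m=(v,w)\ge0$.

\smallskip
\emph{Step 1: the general $G\in M'$ is stable for each $\sigma_{\ell'}$ with $\ell'\in W$.}
If $m=0$, then $G$ is simple in $\cB$ and the claim is clear. If $m>0$, then $G$ is torsion-free. More generally, let $G'$ be any complete family of torsion-free objects of degree $m$, with $\Hom(E,G')\ne0$ for a general pair. Its $\sigma_{\ell'}$-stable factors have positive degree, and they are complete by Proposition~\ref{complete}. One of them receives a nonzero map from $E$. By minimality, it has degree $m$. So it is the only factor, and $G'$ is stable.

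By Proposition~\ref{Estable}, the general $E$ is also $\sigma_{\ell'}$-stable, of phase $0$. Since $\Hom(E,G)\ne0$ and $E\not\cong G$, the phase of $G$ is positive. In other words,
\begin{equation}\label{pos}
(\ell',w)>0\qquad\text{for all }\ell'\in W .
\end{equation}
Fix $\ell_0\in W\cap N$. Among the counterexamples of degree $m$, we now choose one for which the positive integer $(\ell_0,w)$ is minimal.

\smallskip
\emph{Step 2: if $R\not\cong G$ is a simple object of $\cB$ whose class $s$ is a root of degree zero, then $(s,w)\ge0$.}
If $m=0$, there are no maps between $R$ and $G$, so $(s,w)=\ext^1(R,G)$.

Let $m>0$ and suppose $(s,w)<0$. As $\Hom(R,G)=0$, we have $\Hom(G,R)\ne0$. Since $R$ is simple, the universal map is surjective, and we get an exact sequence in $\cB$
\[
0\to G'\to G\to R\otimes\Hom(G,R)^\vee\to0 .
\]
From $\Ext^1(R,R)=0$, we get $\Hom(G',R)=0$. So $G'$ is complete by Proposition~\ref{complete}(1). By minimality of $m$, we have $\Hom(E,R)=0$, and hence $\Hom(E,G')\ne0$. By Step 1, $G'$ is stable. It is a counterexample of degree $m$ with a smaller pairing with $\ell_0$, which is impossible.

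\smallskip
\emph{Step 3: the position of $\bar w=w-(m/v^2)v$.}
By \eqref{pos}, $\bar w\ne0$. Consider the ray $\ell_t=\ell_0+t\bar w$, $t\ge0$. By \eqref{pos} again, $\ell_t^2$ increases as long as $\ell_t\in W$. If the ray stays in $W$, then $\bar w$ lies in the closure $\overline W$, and $\bar w^2\ge0$.

Otherwise, the ray first leaves $W$ at a point $\ell_*$ with $\ell_*^2>0$. There is then a root $s\in v^\perp$ with $(\ell_*,s)=0$, $(\ell_0,s)>0$ and $(s,w)<0$. By (S4), $s$ is the class of an object of $\cB$ of degree zero. The classes of its simple factors are positive on $W$ and add up to $s$. So they are all orthogonal to $v$ and $\ell_*$, and hence they are roots. One of them pairs negatively with $w$. By Step 2, this factor is $G$ itself.

Thus one of the following holds:
\begin{enumerate}
\item[(a)] $\bar w^2>0$ and $\ell_t\in W$ for all $t\ge0$;
\item[(b)] $\bar w^2=0$ and $\ell_t\in W$ for all $t\ge0$;
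\item[(c)] $m=0$, $w$ is a root and $(\ell_*,w)=0$.
\end{enumerate}
In case (a), the points $\ell_t/t\in W$ tend to $\bar w$. By Step 1, this contradicts Proposition~\ref{acute}(2).

\smallskip
\emph{Step 4: in cases \textup{(b)} and \textup{(c)}, we have $m>0$ and $E$ embeds in $G$.}
In both cases, we can choose $\ell=\ell_t\in W$ with
\[
v^2(\ell,w)^2<\ell^2 .
\]
In case (c), we take $\ell_t$ close to $\ell_*$. In case (b), the pairing $(\ell_t,w)=(\ell_0,w)$ is constant while $\ell_t^2\to\infty$, so we take $t$ large; we also require $t\ge(\ell_0,w)$. From now on, stability refers to $\sigma_\ell$.

Let $T$ parametrize the triples $(E,G,f)$ with $0\ne f\in\Hom(E,G)$. Let $K$, $I$, $Q$ be the kernel, image and cokernel of $f$ in $\cB$. The stable factors of $K$ have phase at most $0$, and those of $I$ and $Q$ have phase at least $0$. Moreover,
\[
-\Im Z_\ell(K)=\Im Z_\ell(I),\qquad \Im Z_\ell(I)+\Im Z_\ell(Q)=(\ell,w).
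\]
So the class $c$ of each of these factors satisfies $|(\ell,c)|\le(\ell,w)$. By \eqref{norm} and integrality,
\begin{equation}\label{sharp}
c^2\le(\deg c)^2/v^2 .
\end{equation}

Restrict to a general fibre of $T\to M'$, on which $\omega_E=\omega_K+\omega_I$ has rank $v^2+2$. If $m=0$, then $I=G$ is constant, and we list the stable factors of $K$. If $m>0$, we list those of $K$ and $I$. In both cases, the listed factors have positive degrees with sum $v^2$, and $\sum(c^2+2)\ge v^2+2$. An isotropic factor has degree at least $2$, because $v$ is not of Hilbert type. By \eqref{sharp} and Lemma~\ref{integers}, there is only one factor in the list.

If $m=0$, this says that $K$ is stable of class $v-w$, so $\ext^1(K,K)=v^2+w^2+2$. But on $T$, the form $\omega_K=\omega_E-\omega_G$ has rank $v^2+w^2+4$. This is a contradiction. Hence $m>0$, and we are in case (b). Since $I\ne0$, we conclude that $K=0$. In particular $m\ge v^2$.

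\smallskip
\emph{Step 5: exclusion of case \textup{(b)}.}
Here $w^2=m^2/v^2$. Let $Q_0\subset Q=G/E$ be the largest subobject of degree zero. The class $c$ of a simple factor of $Q_0$ is positive on $W$. So $(\ell_0,c)>0$, and $(w,c)=(\bar w,c)$ is a nonnegative integer. As
\[
(\ell_0,c)+t(w,c)=(\ell,c)\le(\ell_0,w)\le t,
\]
we get $(\bar w,c)=0$. Since $\bar w$ is isotropic in the Lorentzian space $v^\perp_{\mathbb R}$, either $c$ is a root or $c$ is proportional to $\bar w$.

Let $D$ be a factor of the second kind. Its class is orthogonal to those of all factors of $Q_0$, so $D$ has no extensions with the factors not isomorphic to it. Hence $D$ embeds in $Q_0$. Since $\Hom(D,G)=0$, it follows that $\Ext^1(D,E)\ne0$. Together with $\chi(E,D)=0$ and $\Hom(D,E)=0$, this gives $\Hom(E,D)\ne0$.

There is no counterexample of degree zero. So on a general fibre of $T\to M$, the objects $D$ do not dominate a component of their two-dimensional moduli space. Thus $\omega_D$ vanishes on this fibre. The forms $\omega_E$ and $\omega_{Q_0}$ therefore vanish there, and $\omega_{Q/Q_0}=\omega_G$ has rank $w^2+2$.

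The classes $c_i$ of the stable factors of $Q/Q_0$ thus satisfy $\sum(c_i^2+2)\ge w^2+2$. Put $d_i=(m/v^2)\deg c_i$. By \eqref{sharp}, $c_i^2\le d_i^2/w^2$, and isotropic classes have $d_i\ge\deg c_i\ge2$. But
\[
\sum d_i=\frac m{v^2}(m-v^2)<w^2 ,
\]
which contradicts Lemma~\ref{integers}. This proves $\Hom(E,G)=0$.

\smallskip
It remains to show that $\Hom(G,E)=0$. This is clear if $\phi(G)\ge0$. If $\phi(G)<0$, it is the statement just proved, applied to the opposite category with $\cP^{\mathrm{op}}(\phi)=\cP(-\phi)$ and $\ell$ replaced by $-\ell$. The argument applies there because it used only the Serre functor, (S1)--(S4), \eqref{add} and \eqref{mukai}, all of which are self-dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{complete}, the stable factors of $F$ are complete. Let $G$ be one of them, shifted into $\cB$. By Proposition~\ref{key} and Serre duality, $\Ext^j(E,G)=0$ for $j\ne1$, and so $\ext^1(E,G)=\deg G$. Passing to extensions, the same holds for each cohomology object $H^q_{\cB}(F)$. The spectral sequence
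\[
\Ext^p(E,H^q_{\cB}(F))\Rightarrow\Ext^{p+q}(E,F)
\]
therefore has a single nonzero column, and
\[
\ext^j(E,F)=\deg H^{j-1}_{\cB}(F).
\]
The object $H^{j-1}_{\cB}(F)[1-j]$ is an extension of those $F_i$ with phase in $(\frac12-j,\frac32-j]$. A factor of phase $\frac32-j$ has degree zero, so the formula follows.
\end{proof}

\section{Tensor products of general bundles on K3 surfaces}\label{sec:bundles}

In this section, we prove Theorem~\ref{bundles}. Write $v=(r,c_1,s)$ and $B=c_1/r$. Let $\omega$ be the positive multiple of $H$ with $\omega^2=v^2/r^2>2$. For $t\ge1$, let $\sigma_t$ be Bridgeland's stability condition \cite{Bri08} with heart $\mathcal A$ and central charge
\[
Z_t=(\exp(B+it\omega),-).
\]
The real part of $\exp(B+i\omega)$ is $v/r$, and its imaginary part is orthogonal to $v$. So $\sigma_1$ is adapted to $v$. The object $E[1]$ is simple in $\mathcal A$ by \cite{Huy08}. Hence $E$ is $\sigma_1$-stable of phase $0$, and Theorem~\ref{main} applies.

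\begin{proof}[Proof of Theorem~\ref{bundles}(1)]
The sheaf $F$ lies in $\mathcal A$. By Theorem~\ref{main}, $\hom(E,F)=\chi(E,F_+)$, where $F_+\subset F$ is the part of the Harder--Narasimhan filtration of phase greater than $\frac12$. We have $\chi(E,-)=-r\Re Z_1$. Among the subobjects of $F$, this function is maximal at $F_+$, by the definition of the Harder--Narasimhan polygon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundles}(2)]
If the slopes are equal, then $\Hom(E,F)$ and $\Ext^2(E,F)$ vanish by stability. Otherwise, replacing $(E,F)$ by $(E^\vee,F^\vee)$ if necessary, we may assume $\mu_H(F)>\mu_H(E)$. By Theorem~\ref{main}, it suffices to show that the general $F$ is $\sigma_1$-stable. It is $\sigma_t$-semistable for some large $t$, by \cite[Proposition 14.2]{Bri08}. By (S3), it is enough to show that the general $F$ cannot be strictly $\sigma_t$-semistable for any $t\ge1$.

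Suppose it is, and let $c$ be the class given by Lemma~\ref{wall}. Write $Z_t(c)=\tau Z_t(w)$ with $0<\tau<1$. In both cases of that lemma,
\[
(c-\tau w)^2=c^2-2\tau(c,w)+\tau^2w^2\ge-2+\tau^2w^2 .
\]
In Picard rank one, an element of $\ker Z_t$ of rank $\lambda$ has square $-\lambda^2t^2\omega^2$. Hence
\[
(\rk c-\tau r')^2t^2\omega^2+\tau^2w^2\le2 .
\]
By the Cauchy--Schwarz inequality,
\[
(\rk c)^2\le2\Bigl(\frac1{t^2\omega^2}+\frac{r'^2}{w^2}\Bigr)\le\frac{2r^2}{v^2}+\frac{2r'^2}{w^2}<1 .
\]
So $c$ has rank zero. Since $\Im Z_t(c)>0$, its first Chern class is a positive multiple of $H$, and $c^2>0$. This contradicts the choice of $c$.
\end{proof}

\end{document}
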